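\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\eq}{eq}
\newcommand{\fC}{\mathbb{C}}
\newcommand{\fR}{\mathbb{R}}
\newcommand{\fZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PD}{\mathcal{P}_\Delta^y}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\title[Amoebas of genus at most one via Gauss--Lucas]{Amoebas of genus at most one\\ via the Gauss--Lucas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Laurent polynomial whose exponents are the vertices of a simplex and one interior point. Theobald and de Wolff bounded the size of the inner coefficient at which its amoeba acquires a hole. When the interior point is the barycenter, they proved that the hole exists exactly if this coefficient lies outside a hypocycloid, and that the polynomials with a hole form a path-connected set.

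We give short proofs of these theorems. The hypocycloid is obtained from one application of the Gauss--Lucas theorem and a count of the roots of a trinomial. The argument also parametrizes the set of polynomials with a hole, so that its connectivity is immediate.
\end{abstract}

\maketitle

\section{Introduction}

For a Laurent polynomial $f$ in $n$ complex variables, the map
\[
  \Log|\cdot| : (\fC^*)^n \to \fR^n, \qquad \bz \mapsto (\log|z_1|,\dots,\log|z_n|)
\]
sends the zero set of $f$ onto a closed set $\cA(f)$, the \emph{amoeba} of $f$ \cite{GKZ}. Forsberg, Passare and Tsikh \cite{FPT} labeled the components of its complement by lattice points, their \emph{orders}. We write $E_\alpha(f)$ for the component of order $\alpha$, which may be empty. A basic problem is to tell from the coefficients whether it is.

Let $\Delta \subset \fR^n$ be an $n$-simplex with vertices $\alpha(0),\dots,\alpha(n) \in \fZ^n$, let $y$ be an interior lattice point, and put $A = \{\alpha(0),\dots,\alpha(n),y\}$. Theobald and de Wolff \cite{TW} studied this problem on the space $\PD$ of polynomials
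\begin{equation}\label{eq:f}
  f_c \ = \ c\,\bz^y + \sum_{j=0}^n b_j\,\bz^{\alpha(j)}, \qquad b_j \in \fC^*,\ c \in \fC .
\end{equation}
In their terminology $\cA(f_c)$ has \emph{genus} $1$ if $E_y(f_c) \neq \emptyset$ and genus $0$ otherwise, and $U_y^A \subset \PD$ is the set of polynomials of genus $1$. Their main results are a lower bound and a sharp upper bound on $|c|$ for arbitrary $y$ \cite[Theorems 4.1 and 4.4]{TW}, and a complete description of $U_y^A$ by a hypocycloid when $y$ is the barycenter of $\Delta$ \cite[Theorems 6.1 and 6.2]{TW}. The description extends an example of Passare and Rullg{\aa}rd \cite[Proposition 2]{PR}, and it settles a case of Rullg{\aa}rd's question \cite{Ru} whether such sets are connected \cite[Corollary 6.7]{TW}. For later applications see \cite{FW,IW}.

We reprove all of these statements. From amoeba theory we use only the definition of the order and the convexity of $E_y(f)$, which are recalled in Section~\ref{sec:prelim}. Neither the spine nor the tropicalization of an amoeba is needed.

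In Section~\ref{sec:bounds} we prove the two bounds (Theorems~\ref{thm:lower} and~\ref{thm:upper}). For the lower bound we align $n-1$ monomials as in \cite{TW}, and then let them cancel the inner term exactly. The upper bound is the circuit number of Iliman and de Wolff \cite{IW}, whose link with the arithmetic-geometric mean inequality goes back to Reznick \cite{Re}.

Section~\ref{sec:bary} contains the barycentric classification (Theorem~\ref{thm:main}) and the main simplification. The reduction to a single fiber by symmetry and convexity is the idea of \cite{TW}. The difficult step is then to determine the set
\begin{equation}\label{eq:S}
  S \ = \ \{t_0 + \dots + t_n \ : \ |t_0| = \dots = |t_n| = 1,\ t_0 \cdots t_n = 1\}
\end{equation}
of traces of the group $\mathrm{SU}(n+1)$. That $S$ is a filled hypocycloid is also known in Lie theory; see Kaiser \cite[\S 3]{Ka}, and \cite[Theorem 3.2.3]{Co} as quoted in \cite{GHL}. Kaiser finds the curve from a vanishing-derivative condition, without treating the other critical points or the interior. The proof in \cite[Lemma 6.3 and Appendix A]{TW} classifies the critical points of the sum, compares the resulting family of hypocycloids, and sweeps out the interior by a homotopy of segments.

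We parametrize the \emph{complement} of $S$ instead: it consists of the numbers $n\zeta + \zeta^{-n}$ with $|\zeta| > 1$. One inclusion follows from the Gauss--Lucas theorem, and we know of no earlier use of that theorem for this purpose. The other follows from the argument principle. The parametrization also replaces the path construction of \cite[Theorem 6.6]{TW}, and it gives the homeomorphism type of $U_y^A$ (Corollary~\ref{cor:connected}).

\section{Preliminaries}\label{sec:prelim}

Division by $\bz^y$ preserves the amoeba and shifts all orders by $-y$. We therefore assume $y = 0$ unless stated otherwise, and write
\[
  f_c = c + g, \qquad g = m_0 + \dots + m_n, \qquad m_j(\bz) = b_j\,\bz^{\alpha(j)} .
\]

\subsection{Amoebas and orders}

The fiber of $\Log|\cdot|$ over $\bw \in \fR^n$ is a real $n$-torus $T_\bw$. If $\bw \notin \cA(f)$, the $k$-th coordinate of the \emph{order} of $\bw$ is the winding number of $f$ about $0$ along a loop in $T_\bw$ on which $z_k$ makes one positive turn and the other variables are fixed. By \cite{FPT}, the set $E_\alpha(f)$ of points of order $\alpha$ is either empty or a single component of $\fR^n \setminus \cA(f)$, and it is convex. Since the coordinate loops generate the fundamental group of $T_\bw$,
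\begin{equation}\label{eq:order}
  \bw \in E_0(f) \iff
  \begin{array}{l}
  f \text{ has no zero on } T_\bw \text{ and has}\\
  \text{winding number } 0 \text{ along every loop in } T_\bw .
  \end{array}
\end{equation}

\begin{lem}\label{lem:outside}
For fixed $\bw$, the set of all $c$ with $\bw \in E_0(f_c)$ is open and contains the unbounded component of $\fC \setminus (-g(T_\bw))$.
\end{lem}

\begin{proof}
Off the compact set $-g(T_\bw)$, the order of $\bw$ is defined and locally constant in $c$. It is $0$ for large $|c|$, because $f_c(T_\bw)$ then lies in a disc that misses the origin.
\end{proof}

\subsection{Fibers}

Since $0$ is an interior point of $\Delta$, there is a unique vector $\bp = (p_0,\dots,p_n)$ of positive integers with greatest common divisor $1$ and $\sum_j p_j \alpha(j) = 0$. Put $B = \prod_j b_j^{p_j}$, and let $r_j(\bw) = |b_j|\,e^{\langle \alpha(j),\bw\rangle}$ be the norm of $m_j$ on $T_\bw$.

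\begin{lem}\label{lem:fiber}
\begin{enumerate}
\item[(a)] The map $\bw \mapsto (\log r_j(\bw))_j$ is an affine bijection from $\fR^n$ onto the hyperplane $\{\mathbf{x} \in \fR^{n+1} : \langle \bp,\mathbf{x}\rangle = \log|B|\}$.
\item[(b)] The map $(m_0,\dots,m_n)$ is a finite covering from $T_\bw$ onto
\[
  Y_\bw \ = \ \{\bu \in \fC^{n+1} \ : \ |u_j| = r_j(\bw) \text{ for all } j,\ u_0^{p_0}\cdots u_n^{p_n} = B\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The $\alpha(j)$ span $\fR^n$, so $L(\bv) = (\langle \alpha(j),\bv\rangle)_j$ is an isomorphism from $\fR^n$ onto $\bp^\perp$. This gives (a). Up to constant factors in the coordinates, the map in (b) is the homomorphism of compact groups
\[
  \fR^n/2\pi\fZ^n \ \to \ \{\psi \in \fR^{n+1} : \langle \bp,\psi\rangle \in 2\pi\fZ\}/2\pi\fZ^{n+1}
\]
induced by $L$. Its kernel is finite because $L$ is injective. It is onto because $\gcd(p_0,\dots,p_n) = 1$, so that every class on the right has a representative in $\bp^\perp$.
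\end{proof}

\section{Bounds for the inner complement component}\label{sec:bounds}

We start with the lower bound. If the monomials are numbered by decreasing norm, the next statement is \cite[Theorem 4.1]{TW}, with an explicit value of the parameter $\kappa = |c|$ whose existence is asserted there.

\begin{thm}\label{thm:lower}
Let $n \ge 2$ and $\bw \in \fR^n$. If $|c| = r_0(\bw) + \dots + r_{n-2}(\bw)$, then $\bw \notin E_0(f_c)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:fiber}(b) there is a point $\bz \in T_\bw$ at which $m_0,\dots,m_{n-2}$ all have the argument of $-c$, and hence sum to $-c$. Choose $\bv \in \fZ^n \setminus \{0\}$ orthogonal to $\alpha(0),\dots,\alpha(n-2)$. Since $0 \ne L(\bv) \in \bp^\perp$, the integers $k = \langle \alpha(n-1),\bv\rangle$ and $l = \langle \alpha(n),\bv\rangle$ are non-zero and of opposite signs. On the loop $\tau \mapsto (z_1 e^{i v_1\tau},\dots,z_n e^{i v_n\tau})$, $0 \le \tau \le 2\pi$, the value of $f_c$ is
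\[
  m_{n-1}(\bz)\,e^{ik\tau} + m_n(\bz)\,e^{il\tau}.
\]
If the two terms have the same norm, this has a zero. Otherwise its winding number is $k$ or $l$. In both cases \eqref{eq:order} gives $\bw \notin E_0(f_c)$.
\end{proof}

For the upper bound, let $\lambda_j = p_j/(p_0+\dots+p_n)$ be the barycentric coordinates of $y$. The weighted arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:amgm}
  G(\bw) \ := \ \sum_{j=0}^n r_j(\bw) \ \ge \ \prod_{j=0}^n \Big(\frac{r_j(\bw)}{\lambda_j}\Big)^{\lambda_j} \ = \ \prod_{j=0}^n \Big(\frac{|b_j|}{\lambda_j}\Big)^{\lambda_j} \ =: \ \kappa^* .
\end{equation}
By Lemma~\ref{lem:fiber}(a) there is a unique point $\ba$ with $r_j(\ba) = \lambda_j\kappa^*$ for all $j$, and $G(\ba) = \kappa^*$. Following \cite{TW}, we say that $\arg(c)$ is in \emph{extreme opposition} if at some point $\bz$ all $m_j(\bz)$ have the argument of $-c$. This condition involves only the arguments of $z_1,\dots,z_n$, so every fiber then contains such a point.

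\begin{thm}\label{thm:upper}
\begin{enumerate}
\item[(a)] If $|c| > \kappa^*$, or if $|c| = \kappa^*$ and $\arg(c)$ is not in extreme opposition, then $\ba \in E_0(f_c)$.
\item[(b)] If $|c| = \kappa^*$ and $\arg(c)$ is in extreme opposition, then $E_0(f_c) = \emptyset$.
\end{enumerate}
Thus, as $|c|$ grows with $\arg(c)$ in extreme opposition, the last change from genus $0$ to genus $1$ occurs at $\kappa^*$. For every other argument, genus $0$ implies $|c| < \kappa^*$.
\end{thm}

\begin{proof}
(a) On $T_\ba$ we have $|g| \le \kappa^*$, with equality only where all $m_j$ have the same argument. Hence the ray $\{\rho c : \rho \ge 1\}$ misses $-g(T_\ba)$, and Lemma~\ref{lem:outside} applies.

(b) By extreme opposition, $g$ takes the value $-G(\bv)\,c/\kappa^*$ on each fiber $T_\bv$. Therefore
\begin{equation}\label{eq:level}
  G(\bv) = \rho\kappa^* \quad \Longrightarrow \quad \bv \in \cA(f_{\rho c}).
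\end{equation}
Suppose that $\bw \in E_0(f_c)$. Then $G(\bw) > \kappa^*$ by \eqref{eq:amgm} and \eqref{eq:level}. For $\rho > 1$ close to $1$ we have $G(\ba) < \rho\kappa^* < G(\bw)$, and the convex set $E_0(f_{\rho c})$ contains $\ba$ by (a) and $\bw$ by Lemma~\ref{lem:outside}. So it contains a point $\bv$ with $G(\bv) = \rho\kappa^*$, contradicting \eqref{eq:level}.
\end{proof}

This is \cite[Theorem 4.4]{TW}. There the normalization is $\alpha(0) = 0$, $b_0 = 1$, and the bound is expressed through the matrices $M$ and $\widehat M$ with columns $\alpha(j)$ and $\alpha(j) - y$, $1 \le j \le n$. Let a subscript $j$ mean that the $j$-th column is replaced by $y$. Cramer's rule gives $\det M_j/\det M = \lambda_j$ and $\det \widehat M_j/\det \widehat M = \lambda_j/\lambda_0$, so that bound is
\[
  \prod_{j=1}^n \bigg|\frac{b_j \det \widehat M}{\det \widehat M_j}\bigg|^{\det M_j/\det M} \cdot \bigg(1 + \sum_{j=1}^n \frac{\det \widehat M_j}{\det \widehat M}\bigg)
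  \ = \ \frac{1}{\lambda_0}\prod_{j=1}^n \Big(\frac{\lambda_0 |b_j|}{\lambda_j}\Big)^{\lambda_j} \ = \ \kappa^* .
\]

\section{The barycentric case}\label{sec:bary}

Now let $n \ge 2$ and let $y$ be the barycenter of $\Delta$, so that all $p_j$ equal $1$ and $B = b_0 \cdots b_n$. Fix $\theta \in \fC^*$ with $\theta^{n+1} = B$. By Lemma~\ref{lem:fiber}(a) there is exactly one point at which all $r_j$ agree, the \emph{equilibrium point} $\eq(y)$, and their common value there is $|\theta|$. Put
\[
  h(\zeta) = n\zeta + \zeta^{-n}, \qquad \Gamma = \{h(\zeta) : |\zeta| = 1\}, \qquad \Omega = \{h(\zeta) : |\zeta| > 1\}.
\]
The curve $\Gamma$ is the hypocycloid traced by a point of a circle of radius $1$ rolling inside a circle of radius $n+1$. The following theorem contains \cite[Theorems 6.1 and 6.2]{TW}, where $b_0 = 1$ and $|\theta|$ is written $|\Theta|$. Its proof does not use Section~\ref{sec:bounds}.

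\begin{thm}\label{thm:main}
Fix $b_0,\dots,b_n \in \fC^*$. For $c \in \fC$ the following are equivalent:
\begin{enumerate}
\item[(a)] $f_c \in U_y^A$;
\item[(b)] $\eq(y) \in E_y(f_c)$;
\item[(c)] $c \notin \big\{-|\theta| \sum_{j=0}^n e^{i(\arg(b_j) + \langle \alpha(j)-y,\phi\rangle)} \ : \ \phi \in [0,2\pi)^n\big\}$;
\item[(d)] $c \in -\theta\,\Omega$.
\end{enumerate}
The boundary of $\PD \setminus U_y^A$ meets the line $\{f_c : c \in \fC\}$ in the hypocycloid $-\theta\,\Gamma$, and $U_y^A$ meets this line in the exterior of that curve. The hypocycloid has radii $(n+1)|\theta|$ and $|\theta|$, and its cusps lie at
\begin{equation}\label{eq:cusps}
  |c| = (n+1)|\theta|, \qquad \arg(c) = \pi + \frac{2\pi k + \sum_{j=0}^n \arg(b_j)}{n+1}, \qquad 0 \le k \le n .
\end{equation}
\end{thm}

Formula \eqref{eq:cusps} corrects a misprint in the arXiv version of \cite[Theorem 6.2]{TW}, where the sum of the arguments carries a factor $-\pi$. The proof rests on one inequality.

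\begin{lem}\label{lem:key}
If $x_0,\dots,x_n$ lie in the open unit disc, then
\[
  |1 - x_0 \cdots x_n| \ < \ |(1-x_0) + \dots + (1-x_n)| .
\]
\end{lem}

\begin{proof}
Let $P(\tau) = \prod_{j=0}^n (1 - \tau + \tau x_j)$, a polynomial of degree $n+1$. Each of its zeros satisfies $|\tau - 1| < |\tau|$, that is, $\RE \tau > 1/2$. By the Gauss--Lucas theorem every zero $\xi$ of $P'$ lies in the convex hull of the zeros of $P$, so $\RE \xi > 1/2$ too. Hence $|\tau - \xi| < |\xi|$ for real $\tau \in (0,1]$. Multiplying over the zeros of $P'$ gives $|P'(\tau)| < |P'(0)|$ for these $\tau$, and thus
\[
  |1 - x_0\cdots x_n| \ = \ |P(0) - P(1)| \ \le \ \int_0^1 |P'(\tau)|\,d\tau \ < \ |P'(0)| \ = \ \Big|\sum_{j=0}^n (1-x_j)\Big| . \qedhere
\]
\end{proof}

We can now determine the set $S$ from \eqref{eq:S}. The curves \eqref{eq:curves} in the second half of the proof are taken from \cite[Lemma 6.3]{TW}; for $n = 2$ they also appear in \cite[\S 5]{CKRS}.

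\begin{lem}\label{lem:S}
We have $\fC \setminus S = \Omega$.
\end{lem}

\begin{proof}
Suppose that a point $t_0 + \dots + t_n$ of $S$ equals $n\zeta + \zeta^{-n}$ with $|\zeta| > 1$. The numbers $x_j = t_j/\zeta$ lie in the open unit disc and have product $\zeta^{-n-1}$. Dividing the equation by $\zeta$ gives $\sum_j x_j = n + \prod_j x_j$, that is, $\sum_j (1-x_j) = 1 - \prod_j x_j$. This contradicts Lemma~\ref{lem:key}, so $S \cap \Omega = \emptyset$.

For the converse, consider the $n$ numbers $e^{i(2j-n-1)\tau}$, $1 \le j \le n$, with $\tau$ real. Their product is $1$ and their sum is real. The sum is $n$ at $\tau = 0$ and, since $n \ge 2$, it is $0$ at $\tau = \pi/n$. So it takes every value $\mu \in [0,n]$. Multiplying the numbers by $\omega$ and adjoining $t_0 = \omega^{-n}$ shows that
\begin{equation}\label{eq:curves}
  \mu\omega + \omega^{-n} \in S \qquad \text{for } 0 \le \mu \le n,\ |\omega| = 1 .
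\end{equation}
Now let $s \notin S$. By \eqref{eq:curves} with $\omega = 1/x$, none of the trinomials
\[
  q_\mu(x) \ = \ x^{n+1} - s x + \mu, \qquad 0 \le \mu \le n,
\]
has a zero on the unit circle. By the argument principle they all have the same number of zeros in the open unit disc. Since $q_0(0) = 0$, the trinomial $q_n$ has a zero $x$ with $|x| < 1$. Then $x \neq 0$ and $s = h(1/x) \in \Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As before, let $y = 0$.

(a) $\Rightarrow$ (b): Under a finite covering, some positive multiple of every loop lifts to a loop. Hence \eqref{eq:order} and Lemma~\ref{lem:fiber}(b) show that $\bw \in E_0(f_c)$ if and only if $c + u_0 + \dots + u_n$ has no zero on $Y_\bw$ and has winding number $0$ along every loop in $Y_\bw$. Both this function and the equation $u_0 \cdots u_n = B$ are symmetric, so the condition is invariant under permutations of $r_0(\bw),\dots,r_n(\bw)$. Take any $\bw \in E_0(f_c)$. By Lemma~\ref{lem:fiber}(a), the $n+1$ cyclic shifts of $(r_j(\bw))_j$ are attained at points of $\fR^n$, which therefore lie in $E_0(f_c)$. By convexity so does their average. At this average all the affine functions $\log r_j$ agree, so it is $\eq(y)$.

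(b) $\Rightarrow$ (c): The set in (c) is $-g(T_{\eq(y)})$, and $c + g$ has no zero on $T_{\eq(y)}$.

(c) $\Leftrightarrow$ (d): Lemma~\ref{lem:fiber}(b) with $u_j = \theta t_j$ gives $g(T_{\eq(y)}) = \theta S$. Now apply Lemma~\ref{lem:S}.

(d) $\Rightarrow$ (b): The set $-\theta\,\Omega$ is connected, unbounded and disjoint from $-g(T_{\eq(y)})$, so Lemma~\ref{lem:outside} applies.

It remains to read off the boundary. The set $\Omega = \fC \setminus S$ is open. Its closure is $\Omega \cup \Gamma$, because $h(\zeta) \to \infty$ as $\zeta \to \infty$, and $\Gamma \subset S$ by \eqref{eq:curves}. So $\partial\Omega = \Gamma$, and the connected set $\Omega$ is the unbounded component of $\fC \setminus \Gamma$. Locally $\theta$ can be chosen to depend continuously on $b = (b_0,\dots,b_n)$, and in the coordinates $(b,-c/\theta)$ the set $U_y^A$ is given by $-c/\theta \in \Omega$. Its boundary in $\PD$, which is also the boundary of its complement, is therefore given by $-c/\theta \in \Gamma$. Finally, the cusps of $\Gamma$ come from the zeros of $h'(\zeta) = n(1 - \zeta^{-n-1})$. They are the points $(n+1)\zeta$ with $\zeta^{n+1} = 1$, which yields \eqref{eq:cusps}.
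\end{proof}

Condition (d) gives \cite[Corollary 6.7]{TW} in a stronger form.

\begin{cor}\label{cor:connected}
In the barycentric case $U_y^A$ is path-connected. More precisely, it is homeomorphic to $(S^1)^{n+2} \times \fR^{n+2}$.
\end{cor}

\begin{proof}
Write $\eta = \theta\zeta$ in Theorem~\ref{thm:main}(d). Then $U_y^A$ is the image of
\[
  D \ = \ \{(b,\eta) \in (\fC^*)^{n+2} \ : \ |\eta|^{n+1} > |b_0\cdots b_n|\}
\]
under the map $(b,\eta) \mapsto (b,\,-n\eta - b_0\cdots b_n\,\eta^{-n})$. In logarithmic polar coordinates, $D$ is the product of an $(n+2)$-torus and an open half-space of $\fR^{n+2}$. This proves path-connectivity. For distinct $\zeta_1,\zeta_2$ of norm greater than $1$ we have
\[
  \frac{h(\zeta_1) - h(\zeta_2)}{\zeta_1 - \zeta_2} \ = \ n - \sum_{k=1}^n \zeta_1^{-k}\zeta_2^{\,k-n-1} \ \neq \ 0 ,
\]
since each summand has norm less than $1$. So the map is injective, and by invariance of domain it is a homeomorphism onto $U_y^A$.
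\end{proof}

\end{document}
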